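\documentclass{article}
\usepackage{amssymb,amsmath,theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[theorem]{Remark}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}{\,\lrcorner\,}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{Gaffney inequality with constant one on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all open sets $\Omega\subset\R^{n}$, with no assumption of regularity or boundedness, on which
\[
\|\nabla\omega\|_{L^{2}}^{2}\leq C\left(\|d\omega\|_{L^{2}}^{2}+\|\delta\omega\|_{L^{2}}^{2}+\|\omega\|_{L^{2}}^{2}\right)
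\]
holds with $C=1$ for the $k$-forms satisfying $\nu\ip\omega=0$ weakly. They are the $k$-convex sets, up to a removable set. If the inequality is only tested on $W^{1,2}$ forms, the characterization holds for $C^{1,\alpha}$ boundaries with $\alpha>1/2$ and fails for $\alpha=1/2$.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^{n}$ be bounded, open and smooth, with outward unit normal $\nu$. If a vector field is tangent or normal to $\partial\Omega$, Gaffney inequality bounds its whole gradient in $L^{2}$ by the field, its curl and its divergence. The same is true for $k$-forms, $1\leq k\leq n-1$. Under the condition $\nu\ip\omega=0$ the best constant is
\begin{equation}
C_{N}(\Omega,k)=\sup_{\omega\in W_{N}^{1,2}\setminus\{0\}}\frac{\|\nabla\omega\|^{2}}{\|d\omega\|^{2}+\|\delta\omega\|^{2}+\|\omega\|^{2}}\,, \label{CN}
\end{equation}
where $\|\cdot\|$ is the $L^{2}$ norm. The condition $\nu\wedge\omega=0$ gives in the same way $C_{T}(\Omega,k)=C_{N}(\Omega,n-k)$.

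Csat\'{o}, Dacorogna and Sil \cite[Theorem 8]{CDS} proved that, for bounded smooth sets, $C_{N}(\Omega,k)=1$ if and only if $\Omega$ is $k$-convex, that is, any $k$ principal curvatures of $\partial\Omega$ have a non-negative sum. They showed that this is also equivalent to the inequality without the term $\|\omega\|^{2}$, to the non-attainment of the supremum, and to the scale invariance of $C_{N}$. Their proof uses the curvature of $\partial\Omega$ at every point, and they observed that on polytopes the inequality with constant $1$ holds for $C^{1}$ forms whether or not the polytope is convex.

The purpose of this article is to remove all hypotheses on $\Omega$. On a general open set the natural space is $W_{N}^{d,\delta,2}$, the form domain of the Hodge Laplacian, where only $\omega$, $d\omega$ and $\delta\omega$ are required to be in $L^{2}$ and the boundary condition is weak. We set
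\[
\Ch_{N}(\Omega,k)=\sup_{\omega\in W_{N}^{d,\delta,2}\setminus\{0\}}\frac{\|\nabla\omega\|^{2}}{\|d\omega\|^{2}+\|\delta\omega\|^{2}+\|\omega\|^{2}}\,,
\]
with $\|\nabla\omega\|=\infty$ if $\omega\notin W^{1,2}$. For bounded smooth sets $\Ch_{N}=C_{N}$. We understand $k$-convexity in the sense of barriers (cf.\ Definition \ref{Def convex}). Our main result (cf.\ Theorem \ref{Main}) is that, for \emph{every} non-empty open set, the following are equivalent.\smallskip

(i) $\Ch_{N}(\Omega,k)=1$.\smallskip

(ii) $\|\nabla\omega\|^{2}\leq\|d\omega\|^{2}+\|\delta\omega\|^{2}$ for all $\omega\in W_{N}^{d,\delta,2}(\Omega;\Lambda^{k})$.\smallskip

(iii) $\Omega=U\setminus E$, where $U$ is $k$-convex and $E$ is removable for the operator $d$ on $k$-forms.\smallskip

When $\Omega$ is the interior of its closure, for instance when it is Lipschitz, (iii) just says that $\Omega$ is $k$-convex. In general $E$ cannot be dispensed with, and neither non-attainment nor scale invariance can be added to the list (cf.\ Proposition \ref{Examples}).

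We also find how far the theorem of \cite{CDS} extends for the constant (\ref{CN}) itself. The equivalences recalled above hold for $C^{1,\alpha}$ sets with $\alpha>1/2$ (cf.\ Theorem \ref{Holder}), and the exponent is optimal for all $n$ and $k$ (cf.\ Proposition \ref{Half}). Finally, for smooth sets we prove the quantitative form
\[
C_{N}(t\,\Omega,k)=1+\kappa^{2}t^{-2}+o(t^{-2})\quad\text{as }t\rightarrow\infty,
\]
where $\kappa$ measures the failure of $k$-convexity (cf.\ Theorem \ref{Asymptotic}). We do not compute the exact constant of a fixed set that is not $k$-convex.\smallskip

Let us describe the earlier work. The inequality is due to Gaffney \cite{Gaffney} and Friedrichs \cite{Friedrichs}. That convexity is \emph{sufficient} for (ii) on non-smooth sets is proved by approximation from inside. This was done by Mitrea \cite{Mitrea} for Lipschitz domains, and Pauly-Waurick \cite{PW} treat unbounded convex sets of $\R^{3}$. Gerner \cite{Gerner} bounds the constant for vector fields on $C^{1,1}$ domains in terms of the reach. For vector fields in dimension $3$, the role of the exponent $1/2$ was discovered by Filonov \cite{Filonov} (see also Costabel \cite{Costabel}), and our counterexample adapts his construction.

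The main novelty is \emph{necessity}, where there is no boundary curvature to test against. We first derive from (ii) weighted estimates in the manner of H\"{o}rmander \cite{Hormander} and Brascamp-Lieb \cite{BL}; on $k$-convex manifolds such estimates are due to Ji-Liu-Yu \cite{JLY}. The idea of reading convexity off weighted estimates appears in Deng-Zhang \cite{DZ} for smooth domains, and in Liu-Zhang \cite{LZ} for the $\overline{\partial}$-equation. From Harvey-Lawson \cite{HL}, who work with smooth boundaries, we borrow the use of the distance function and the ``tin can'' made of minimal discs. We solve $\delta S=T$ in thin tubes around these discs, with a bound independent of their width, and we add up the solutions. This shows that the complement of $\Omega$ is removable near any point where $k$-convexity fails.

\section{Notations}

Throughout, $1\leq k\leq n-1$ and open sets are non-empty. We use the conventions of \cite{CDS} and identify vectors with $1$-forms.\smallskip

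\emph{(i)} We have $d\omega=\sum_{i}dx^{i}\wedge\omega_{x_{i}}$ and $\delta\omega=\sum_{i}e_{i}\ip\omega_{x_{i}}$, so that $d\delta+\delta d=\Delta$. For a $1$-form $\xi$,
\begin{equation}
\xi\wedge(\xi\ip\omega)+\xi\ip(\xi\wedge\omega)=|\xi|^{2}\omega\quad\text{and}\quad\langle\xi\wedge\alpha;\omega\rangle=\langle\alpha;\xi\ip\omega\rangle. \label{algebra}
\end{equation}

\emph{(ii)} For a symmetric matrix $A$, $\tr_{W}A$ is the trace of its restriction to the $k$-plane $W$. The sum of its $k$ smallest eigenvalues is $s_{k}(A)=\min_{W}\tr_{W}A$. For $\omega\in\Lambda^{k}$ we let
\[
A[\omega]=\sum_{i,j}A_{ij}\langle e_{i}\ip\omega;e_{j}\ip\omega\rangle.
\]
Diagonalizing $A$ shows that $A[\omega]\geq s_{k}(A)|\omega|^{2}$. A smooth function $\psi$ is \emph{$k$-plurisubharmonic} if $s_{k}(\nabla^{2}\psi)\geq0$. This property is preserved by sums and by composition with convex non-decreasing functions.\smallskip

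\emph{(iii)} $W^{d,2}(\Omega;\Lambda^{k})$ is the space of $\omega\in L^{2}$ with $d\omega\in L^{2}$. The space $W_{N}^{\delta,2}(\Omega;\Lambda^{k})$ is the closure of $C_{0}^{\infty}(\Omega;\Lambda^{k})$ for the norm $\|\omega\|+\|\delta\omega\|$. Its elements are always extended by $0$ to $\R^{n}$, and this extension commutes with $\delta$. It is stable under multiplication by $C_{0}^{\infty}(\R^{n})$. On these domains $d$ and $-\delta$ are adjoint to each other. In particular
\begin{equation}
\int_{\Omega}\langle du;\omega\rangle=-\int_{\Omega}\langle u;\delta\omega\rangle,\quad u\in W^{d,2}(\Omega;\Lambda^{k-1}),\ \omega\in W_{N}^{\delta,2}(\Omega;\Lambda^{k}). \label{parts}
\end{equation}

\emph{(iv)} We abbreviate
\[
X(\Omega)=W_{N}^{d,\delta,2}(\Omega;\Lambda^{k})=W^{d,2}(\Omega;\Lambda^{k})\cap W_{N}^{\delta,2}(\Omega;\Lambda^{k}).
\]
If $\Omega$ is bounded and Lipschitz, $X(\Omega)\cap W^{1,2}$ is the space $W_{N}^{1,2}$ of $W^{1,2}$ forms with $\nu\ip\omega=0$ on $\partial\Omega$. Exchanging $d$ and $\delta$ defines $W_{T}^{d,\delta,2}$ and $\Ch_{T}$. The Hodge $\ast$ operator gives $\Ch_{T}(\Omega,k)=\Ch_{N}(\Omega,n-k)$, so we only discuss the condition $N$.\smallskip

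\emph{(v)} We write
\[
Q(\omega)=\|d\omega\|^{2}+\|\delta\omega\|^{2}\quad\text{and, if }\omega\in W^{1,2},\quad\B(\omega)=Q(\omega)-\|\nabla\omega\|^{2}.
\]
The ball of radius $R$ centered at $0$ is $B_{R}$.

\section{Some generalities}

Since $d\delta+\delta d=\Delta$, we have
\begin{equation}
\B(\omega+\beta)=\B(\omega),\quad\omega\in W^{1,2}(\Omega;\Lambda^{k}),\ \beta\in W_{0}^{1,2}(\Omega;\Lambda^{k}). \label{null}
\end{equation}
Testing with rapidly oscillating forms of compact support gives $\Ch_{N},C_{N}\geq1$. A change of variables gives
\begin{equation}
\Ch_{N}(t\,\Omega,k)=\sup_{\omega\in X(\Omega)\setminus\{0\}}\frac{\|\nabla\omega\|^{2}}{Q(\omega)+t^{2}\|\omega\|^{2}}\,. \label{scaling}
\end{equation}

We use two classical facts about a bounded smooth open set $\Omega$. First, $X(\Omega)=W_{N}^{1,2}(\Omega;\Lambda^{k})$ (see \cite{Friedrichs}, \cite{Mitrea}). Second (see \cite[Theorems 28 and 33]{CDS}),
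\begin{equation}
\B(\omega)=\int_{\partial\Omega}\II[\omega],\quad\omega\in W_{N}^{1,2}(\Omega;\Lambda^{k}). \label{Reilly}
\end{equation}
Here $\II=\sum_{l}\gamma_{l}\,E_{l}\otimes E_{l}$, where $\gamma_{1}\leq\cdots\leq\gamma_{n-1}$ are the principal curvatures and $E_{l}$ the principal directions. Note that $\II[\omega]\geq(\gamma_{1}+\cdots+\gamma_{k})|\omega|^{2}$ when $\nu\ip\omega=0$.

For any open set $\Omega$, let $P$ be the orthogonal projection of $L^{2}(\Omega;\Lambda^{k})$ onto the closure of $d\,W^{d,2}(\Omega;\Lambda^{k-1})$. The orthogonal complement of the range of an operator is the kernel of its adjoint, hence
\begin{equation}
dP\omega=0,\quad\omega-P\omega\in W_{N}^{\delta,2}(\Omega;\Lambda^{k})\quad\text{and}\quad\delta(\omega-P\omega)=0. \label{projection}
\end{equation}

\begin{lemma}
\label{Approximation}Let $\Omega_{j}\subset\Omega$ be open sets such that each compact subset of $\Omega$ lies in $\Omega_{j}$ for all large $j$. Let $a>0$ and $\lambda\geq0$. If
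\[
a\|\nabla\omega\|^{2}\leq Q(\omega)+\lambda\|\omega\|^{2}
\]
holds on $X(\Omega_{j})$ for every $j$, then it holds on $X(\Omega)$.
\end{lemma}

\begin{proof}
Let $\omega\in X(\Omega)$. Choose $\alpha_{j}\in C_{0}^{\infty}(\Omega_{j};\Lambda^{k})$ with $\alpha_{j}\rightarrow\omega$ and $\delta\alpha_{j}\rightarrow\delta\omega$ in $L^{2}(\Omega)$. With $P_{j}$ the projection associated with $\Omega_{j}$, define on $\Omega_{j}$
\[
\omega_{j}=P_{j}\alpha_{j}+(\omega-P_{j}\omega).
\]
By (\ref{projection}), $\omega_{j}\in X(\Omega_{j})$, $d\omega_{j}=d\omega$ and $\delta\omega_{j}=\delta\alpha_{j}$. Moreover $\omega_{j}-\omega=P_{j}(\alpha_{j}-\omega)$ has $L^{2}(\Omega_{j})$ norm tending to $0$. We apply the inequality to $\omega_{j}$ and conclude by weak lower semicontinuity on relatively compact open subsets of $\Omega$.
\end{proof}

\section{The main theorem}

\subsection{Statement of the theorem}

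\begin{definition}
\label{Def convex}An open set $\Omega\subset\R^{n}$ is \emph{$k$-convex} if the following holds. Let $p\in\partial\Omega$ and let $\rho$ be a $C^{2}$ function near $p$, with $\rho(p)=0$, $\nabla\rho(p)\neq0$ and $\{\rho<0\}\subset\Omega$ near $p$. Then
\[
\tr_{W}\nabla^{2}\rho(p)\geq0\quad\text{for every $k$-plane }W\perp\nabla\rho(p).
\]
\end{definition}

If $\Omega$ is $C^{2}$, comparison with a defining function shows that this means $\gamma_{1}+\cdots+\gamma_{k}\geq0$, as in \cite{CDS}.

\begin{definition}
Let $U\subset\R^{n}$ be open. A relatively closed set $E\subset U$ is \emph{$k$-removable in $U$} if it has measure zero and $W^{d,2}(U\setminus E;\Lambda^{k})=W^{d,2}(U;\Lambda^{k})$.
\end{definition}

\begin{remark}
\label{Capacity}By duality, $E$ is $k$-removable if and only if
\[
C_{0}^{\infty}(U;\Lambda^{k+1})\subset W_{N}^{\delta,2}(U\setminus E;\Lambda^{k+1}).
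\]
Recall that $W_{0}^{1,2}(U\setminus E)=W_{0}^{1,2}(U)$ if and only if $E$ has zero $W^{1,2}$-capacity \cite[Chapter 2]{HKM}. Thus sets of zero capacity are $k$-removable for every $k$. For $k=n-1$ there are no others, since $W_{N}^{\delta,2}=W_{0}^{1,2}$ for $n$-forms.
\end{remark}

\begin{theorem}
\label{Main}Let $\Omega\subset\R^{n}$ be any open set and $1\leq k\leq n-1$. The following are equivalent.\smallskip

\emph{(i)} $\Ch_{N}(\Omega,k)=1$.\smallskip

\emph{(ii)} Every $\omega\in W_{N}^{d,\delta,2}(\Omega;\Lambda^{k})$ belongs to $W^{1,2}(\Omega;\Lambda^{k})$ and satisfies
\[
\|\nabla\omega\|^{2}\leq\|d\omega\|^{2}+\|\delta\omega\|^{2}.
\]

\emph{(iii)} $\Omega=U\setminus E$, where $U$ is a $k$-convex open set and $E$ is $k$-removable in $U$.\smallskip

If $\Omega$ is the interior of its closure, they hold if and only if $\Omega$ is $k$-convex.
\end{theorem}

\subsection{Exhaustion of $k$-convex sets}

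\begin{lemma}
\label{Exhaustion}Let $U$ be a $k$-convex open set and $L\subset U$ be compact. There is a bounded smooth $k$-convex open set $D$ with $L\subset D\subset\overline{D}\subset U$.
\end{lemma}

\begin{proof}
If $U=\R^{n}$ we take a ball. Otherwise let $r=\operatorname{dist}(\cdot,\partial U)$ and $u=r^{-k}$ in $U$. Since $r^{2}-|x|^{2}$ is concave, $r$ is locally semiconcave and $u$ is locally semiconvex. By Alexandrov's theorem, $r$ has a second order Taylor expansion at almost every point.\smallskip

\emph{Step 1.} We prove that $s_{k}(\nabla^{2}u)\geq0$ at such a point $x$. Let $p\in\partial U$ be a nearest point to $x$, $e=(x-p)/r(x)$ and $A=-\nabla^{2}r(x)$. We have $r\leq|\cdot-p|$, with equality on the segment $[p,x]$. Hence $\nabla r(x)=e$, and the matrix $A+(I-e\otimes e)/r(x)$ is non-negative with a quadratic form vanishing at $e$. It follows that
\[
Ae=0\quad\text{and}\quad A\geq-I/r(x).
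\]
For $\epsilon>0$ let
\[
\rho(w)=-\langle e;w-p\rangle+\tfrac{1}{2}\langle(A+\epsilon I)(w-p);w-p\rangle.
\]
For $w$ near $p$ we have $r(x+w-p)\geq r(x)-\rho(w)$. If $\rho(w)<0$, then $w$, which is at distance $r(x)$ from $x+w-p$, belongs to $U$. By Definition \ref{Def convex}, letting $\epsilon\rightarrow0$, any $k$ eigenvalues of $A$ on $e^{\perp}$ have a non-negative sum. Now
\[
\nabla^{2}u=k\,r^{-k-1}\left(A+\frac{k+1}{r}\,e\otimes e\right).
\]
A sum of $k$ eigenvalues of the matrix in parentheses either involves only $e^{\perp}$, or is at least $(k+1)/r-(k-1)/r$. In both cases it is non-negative.\smallskip

\emph{Step 2.} The singular part of the distributional Hessian of a semiconvex function is non-negative. So, by Step 1, the mollifications of $v=u+|x|^{2}$ are $k$-plurisubharmonic. The sets $\{v\leq c\}$ are compact in $U$. Take $c>\max_{L}v+1$ and a mollification $\widetilde{v}$, defined near $\{v\leq c+2\}$, with $|\widetilde{v}-v|<1/2$ there. If $c'\in(c,c+1)$ is a regular value of $\widetilde{v}$, then $D=\{v<c+2\}\cap\{\widetilde{v}<c'\}$ has the required properties.
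\end{proof}

\subsection{Solving $\delta S=T$ with prescribed support}

The following form of the Morrey-Kohn-H\"{o}rmander identity needs no regularity of $\partial\Omega$.

\begin{lemma}
\label{Weighted}Let $\omega\in X(\Omega)\cap W^{1,2}$ and let $\varphi\in C^{\infty}(\R^{n})$ have bounded first and second derivatives. Then
\[
\|d\omega+d\varphi\wedge\omega\|^{2}+\|\delta\omega-d\varphi\ip\omega\|^{2}=\B(\omega)+\|\nabla\omega+\nabla\varphi\otimes\omega\|^{2}+2\int_{\Omega}\nabla^{2}\varphi[\omega].
\]
\end{lemma}

\begin{proof}
Since $d\varphi\ip\omega\in W^{1,2}$, we may use (\ref{parts}) with $u=d\varphi\ip\omega$. Together with (\ref{algebra}), this shows that the left-hand side equals
\[
Q(\omega)+\int_{\Omega}|\nabla\varphi|^{2}|\omega|^{2}+2\int_{\Omega}\langle d\varphi\ip d\omega+d(d\varphi\ip\omega);\omega\rangle.
\]
It remains to insert Cartan's formula
\[
d\varphi\ip d\omega+d(d\varphi\ip\omega)=\sum_{j}\varphi_{x_{j}}\omega_{x_{j}}+\sum_{i,j}\varphi_{x_{i}x_{j}}\,dx^{i}\wedge(e_{j}\ip\omega)
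\]
and to complete the square.
\end{proof}

The important point in the next lemma is that the constant does not depend on $\psi$.

\begin{lemma}
\label{Support}Assume that $\Omega$ satisfies (ii) of Theorem \ref{Main}. Let $0<R\leq1$, $c\in\R$, let $\psi$ be smooth and $k$-plurisubharmonic in $B_{3R}$, and set
\[
F=\{x\in\overline{B}_{R}:\psi(x)\leq c\}.
\]
Let $S_{0}\in W_{N}^{\delta,2}(\Omega;\Lambda^{k})$ have compact support in $\R^{n}$, and assume that $T=\delta S_{0}$ vanishes outside $F$. Then there is $S\in W_{N}^{\delta,2}(\Omega;\Lambda^{k})$ such that
\[
\delta S=T,\quad S=0\text{ outside }F\quad\text{and}\quad\|S\|\leq5\|T\|.
\]
\end{lemma}

\begin{proof}
\emph{Step 1 (the weight).} Let $G(x)=\sqrt{1+|x|^{2}}$, so that $\nabla^{2}G\geq G^{-3}I$. Let $f(s)=\int_{0}^{s}e^{-1/t}dt$ for $s>0$ and $f(s)=0$ for $s\leq0$. Choose $\chi\in C_{0}^{\infty}(B_{3R})$ with $\chi\geq0$ and $\chi=1$ on $B_{2R}$. Define
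\[
\Psi=\chi\,f(\psi-c)+A\,f\left(G-\sqrt{1+R^{2}}\right).
\]
The first term is $k$-plurisubharmonic except on a compact subset of $\{|x|\geq2R\}$. The second is convex, with positive definite Hessian for $|x|>R$. Hence, for $A$ large, $\Psi$ is $k$-plurisubharmonic in $\R^{n}$. It is non-negative, vanishes exactly on $F$, and has bounded first and second derivatives.\smallskip

\emph{Step 2 (the estimate).} Let $m\in\mathbb{N}$ and $\varphi=G+m\Psi$. The forms $S\in W_{N}^{\delta,2}(\Omega;\Lambda^{k})$ with $\delta S=T$ and $e^{\varphi}S\in L^{2}$ make up a closed affine subspace of $L^{2}(e^{2\varphi}dx)$, which contains $S_{0}$. Let $S_{m}$ be its element of least norm. It is orthogonal to $\delta C_{0}^{\infty}(\Omega;\Lambda^{k+1})$, that is $d(e^{2\varphi}S_{m})=0$ in $\Omega$. Thus $\omega=e^{\varphi}S_{m}\in L^{2}$ satisfies
\[
d\omega+d\varphi\wedge\omega=0\quad\text{and}\quad\delta\omega-d\varphi\ip\omega=e^{\varphi}T.
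\]
In particular $d\omega,\delta\omega\in L^{2}$. Cutting off at infinity shows that $\omega\in W_{N}^{\delta,2}$, so $\omega\in X(\Omega)$. By assumption $\omega\in W^{1,2}$ and $\B(\omega)\geq0$. Since $\Psi=0$ on $F$, Lemma \ref{Weighted} gives
\[
2k\int G^{-3}e^{2G}e^{2m\Psi}|S_{m}|^{2}\leq\int e^{2\varphi}|T|^{2}\leq e^{2\sqrt{2}}\|T\|^{2}.
\]
As $G^{-3}e^{2G}\geq1$, we obtain $\|e^{m\Psi}S_{m}\|\leq5\|T\|$. Any weak $L^{2}$ limit $S$ of a subsequence of $(S_{m})$ has the stated properties.
\end{proof}

\subsection{Tubes around minimal discs}

We write $y=(x_{1},\cdots,x_{k})$. In this subsection $h\in C^{\infty}(\R^{k})$ satisfies $h(0)=0$, $\nabla h(0)=0$ and, near $0$, the minimal surface equation
\begin{equation}
(1+|\nabla h|^{2})\Delta h-\langle\nabla^{2}h\,\nabla h;\nabla h\rangle=0. \label{minimal}
\end{equation}
We set
\[
\sigma(x)=(x_{k+1},\cdots,x_{n-1},x_{n}-h(y))\in\R^{n-k}.
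\]
Then $(y,\sigma)$ are global coordinates on $\R^{n}$, and the level sets of $\sigma$ are minimal near $y=0$.

\begin{lemma}
\label{Tube}There exist $M\geq1$ and $0<R\leq1/(3M)$ such that, for every $a\in\R^{n-k}$ with $|a|\leq R$, the function
\[
\psi_{a}=(1+M|y|^{2})\,|\sigma-a|^{2}
\]
is $k$-plurisubharmonic in $B_{3R}$.
\end{lemma}

\begin{proof}
We work in a fixed small ball in which (\ref{minimal}) holds and $|\nabla h|\leq1/2$. Let $W$ be a $k$-plane and let $W_{0}$ be the tangent plane to the level set of $\sigma$ through the point considered. Let $\Pi$ and $\Pi_{0}$ be the orthogonal projections onto them, and put
\[
\vartheta^{2}=\sum_{j}|\Pi\nabla\sigma_{j}|^{2},\quad s=|\sigma-a|,\quad w=1+M|y|^{2}.
\]
The vectors $\nabla\sigma_{j}$ form an orthogonal basis of $W_{0}^{\perp}$ and have length at least $1$. So, in the Hilbert-Schmidt norm,
\[
|\Pi-\Pi_{0}|^{2}=2|\Pi(I-\Pi_{0})|^{2}\leq2\vartheta^{2}.
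\]
Equation (\ref{minimal}) says that $\tr_{W_{0}}\nabla^{2}\sigma_{j}=0$ for every $j$. Hence $|\tr_{W}\nabla^{2}\sigma_{j}|\leq C\vartheta$, with $C$ depending only on $h$, and
\[
\tr_{W}\nabla^{2}(s^{2})\geq2\vartheta^{2}-2Cs\vartheta,\qquad|\Pi\nabla(s^{2})|\leq2s\vartheta.
\]
Next, $\sum_{j>k}|\Pi e_{j}|^{2}\leq2\vartheta^{2}+2|\nabla h|^{2}\leq2\vartheta^{2}+1/2$, so that
\[
\tr_{W}\nabla^{2}w=2M\Big(k-\sum_{j>k}|\Pi e_{j}|^{2}\Big)\geq M(1-4\vartheta^{2}).
\]
If $M\geq1$ and $M|y|\leq1$, then $1\leq w\leq2$ and $|\nabla w|\leq2$. The product rule gives, with $C_{1}=4C+8$,
\[
\tr_{W}\nabla^{2}\psi_{a}\geq2\vartheta^{2}-C_{1}s\vartheta+Ms^{2}-4Ms^{2}\vartheta^{2}.
\]
Take $M=C_{1}^{2}/4$, and then $R\leq1/(3M)$ so small that $4Ms^{2}\leq1$ in $B_{3R}$. The right-hand side is then at least $(\vartheta-C_{1}s/2)^{2}$.
\end{proof}

For $\varrho>0$ we consider the disc $\Sigma=\{\sigma=0,\ |y|\leq\varrho\}$ and the compact set
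\begin{equation}
Z=(\Sigma-\varrho\,e_{n})\cup\{x-s\,e_{n}:x\in\Sigma,\ |y|\geq\varrho/2,\ 0\leq s\leq\varrho\}. \label{can}
\end{equation}
Thus $Z$ is the bottom and the wall of a can whose lid is $\Sigma$. The next lemma is the heart of the proof.

\begin{lemma}
\label{Disc}Assume that $\Omega$ satisfies (ii) of Theorem \ref{Main}. Let $U$ be an open set with $C_{0}^{\infty}(U;\Lambda^{k})\subset W_{N}^{\delta,2}(\Omega;\Lambda^{k})$. Let $R$ be as in Lemma \ref{Tube}, and suppose that $\Sigma\subset B_{R}$ and $Z\subset U$. Then there is
\[
\beta\in C_{0}^{\infty}(\R^{n};\Lambda^{k})\cap W_{N}^{\delta,2}(\Omega;\Lambda^{k})\quad\text{with}\quad\beta(0)=dx^{1}\wedge\cdots\wedge dx^{k}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1 (definition of $\beta$).} Let
\[
\xi=(e_{1}+h_{x_{1}}e_{n})\wedge\cdots\wedge(e_{k}+h_{x_{k}}e_{n})=\pm\ast(d\sigma_{1}\wedge\cdots\wedge d\sigma_{n-k}).
\]
Then $\delta\xi=0$ and $d\sigma_{j}\ip\xi=0$ for all $j$. At each point, a $k$-form annihilated by all the $d\sigma_{j}\ip$ is a multiple of $\xi$.

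Fix $0<\tau<R/2$ so small that $\{|y|\leq\varrho,\ |\sigma|\leq\tau\}\subset B_{R}$ and that the closed $\tau$-neighborhood of $Z$ lies in $U$. Let $\eta\in C_{0}^{\infty}(\{|y|<\varrho\})$ be equal to $1$ for $|y|\leq\varrho/2$. Let $\zeta\in C_{0}^{\infty}(\R^{n-k})$ be supported in the ball of radius $\tau$, with $\zeta(0)=1$. Define
\[
\beta=\eta(y)\,\zeta(\sigma)\,\xi\quad\text{and}\quad T=\delta\beta=\zeta(\sigma)\,d\eta\ip\xi.
\]
We have to prove that $\beta\in W_{N}^{\delta,2}(\Omega;\Lambda^{k})$.\smallskip

\emph{Step 2 (cutting into thin tubes).} Let $\chi\geq0$ be smooth, supported in $(-1,1)^{n-k}$, with integer translates summing to $1$. For small $\epsilon>0$ and $a\in\epsilon\,\mathbb{Z}^{n-k}$ let
\[
\beta_{a}=\chi\left(\frac{\sigma-a}{\epsilon}\right)\beta\quad\text{and}\quad T_{a}=\delta\beta_{a}=\chi\left(\frac{\sigma-a}{\epsilon}\right)T.
\]
We keep only the finitely many $a$ for which $\beta_{a}\neq0$; they satisfy $|a|\leq R$. We have
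\[
\sum_{a}\beta_{a}=\beta,\quad\sum_{a}\|\beta_{a}\|^{2}\leq\|\beta\|^{2}\quad\text{and}\quad\sum_{a}\|T_{a}\|^{2}\leq\|T\|^{2}.
\]
Both $\beta_{a}$ and $T_{a}$ vanish outside
\[
F_{a}=\{x\in\overline{B}_{R}:\psi_{a}(x)\leq2n\epsilon^{2}\}\subset\{|\sigma-a|\leq\sqrt{2n}\,\epsilon\}.
\]
The number of sets $F_{a}$ containing a given point is bounded in terms of $n$ only.

Since $\delta T_{a}=0$, we have $\delta(dx^{n}\wedge T_{a})=(T_{a})_{x_{n}}$. Therefore the form
\[
S_{a}^{0}(x)=\beta_{a}(x+\varrho\,e_{n})-\int_{0}^{\varrho}dx^{n}\wedge T_{a}(x+s\,e_{n})\,ds
\]
satisfies $\delta S_{a}^{0}=T_{a}$. It is supported in the closed $\tau$-neighborhood of $Z$, so it belongs to $C_{0}^{\infty}(U;\Lambda^{k})\subset W_{N}^{\delta,2}(\Omega;\Lambda^{k})$. Lemmas \ref{Support} and \ref{Tube} now provide $S_{a}\in W_{N}^{\delta,2}(\Omega;\Lambda^{k})$ with
\[
\delta S_{a}=T_{a},\quad S_{a}=0\text{ outside }F_{a}\quad\text{and}\quad\|S_{a}\|\leq5\|T_{a}\|.
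\]

\emph{Step 3 (passing to the limit).} Let $S^{\epsilon}=\sum_{a}S_{a}$. Then $\delta S^{\epsilon}=T$ and, by the bounded overlap, $\|S^{\epsilon}\|\leq C(n)\|T\|$. Along a sequence $\epsilon\rightarrow0$, $S^{\epsilon}$ converges weakly in $L^{2}$ to some $S\in W_{N}^{\delta,2}(\Omega;\Lambda^{k})$, supported in $\overline{B}_{R}$, with $\delta S=T$. We claim that $S=\beta$.

The forms $V_{a}=S_{a}-\beta_{a}$ satisfy $\delta V_{a}=0$ in $\R^{n}$. Hence, for each $j$,
\[
d\sigma_{j}\ip(S^{\epsilon}-\beta)=\delta\Big(\sum_{a}(\sigma_{j}-a_{j})V_{a}\Big).
\]
Since $V_{a}$ vanishes outside $F_{a}$,
\[
\Big\|\sum_{a}(\sigma_{j}-a_{j})V_{a}\Big\|^{2}\leq C(n)\,\epsilon^{2}\sum_{a}\|V_{a}\|^{2}\leq C(n)\,\epsilon^{2}\left(\|T\|^{2}+\|\beta\|^{2}\right)\rightarrow0.
\]
Thus $d\sigma_{j}\ip(S-\beta)=0$ for every $j$, and $S-\beta=\mu\,\xi$ for some $\mu\in L^{2}(\R^{n})$ with compact support. Finally $0=\delta(\mu\,\xi)=d\mu\ip\xi$ in the sense of distributions, that is
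\[
\mu_{x_{i}}+h_{x_{i}}\,\mu_{x_{n}}=0,\quad i=1,\cdots,k.
\]
In the coordinates $(y,\sigma)$ this says that $\mu$ does not depend on $y$. Having compact support, $\mu$ vanishes.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}
(Theorem \ref{Main}). \emph{Step 1: (i) $\Leftrightarrow$ (ii).} Since $\Ch_{N}\geq1$, (ii) implies (i). Conversely, (i) means that $X(\Omega)\subset W^{1,2}$ and that $\B(\omega)+\|\omega\|^{2}\geq0$ on $X(\Omega)$. We localize as in \cite{CDS}. Let $\chi_{j}\in C_{0}^{\infty}(\Omega)$ with $0\leq\chi_{j}\leq1$ and $\chi_{j}\rightarrow1$ pointwise. By (\ref{null}),
\[
\B(\omega)=\B((1-\chi_{j})\omega)\geq-\|(1-\chi_{j})\omega\|^{2}\rightarrow0.
\]

\emph{Step 2: (iii) $\Rightarrow$ (ii).} By (\ref{Reilly}), statement (ii) holds on bounded smooth $k$-convex sets. By Lemmas \ref{Exhaustion} and \ref{Approximation}, it holds on $U$. The inclusion $W_{N}^{\delta,2}(\Omega;\Lambda^{k})\subset W_{N}^{\delta,2}(U;\Lambda^{k})$ is immediate from the definition. As $E$ is $k$-removable, we get $X(\Omega)\subset X(U)$, and (ii) holds on $\Omega$.\smallskip

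\emph{Step 3: (ii) $\Rightarrow$ (iii).} Let $U$ be the union of all open sets $V\subset\R^{n}$ such that $C_{0}^{\infty}(V;\Lambda^{k})\subset W_{N}^{\delta,2}(\Omega;\Lambda^{k})$. Then $\Omega\subset U$ and, by a partition of unity,
\begin{equation}
C_{0}^{\infty}(U;\Lambda^{k})\subset W_{N}^{\delta,2}(\Omega;\Lambda^{k}). \label{filled}
\end{equation}
Elements of the right-hand side vanish almost everywhere outside $\Omega$, so $E=U\setminus\Omega$ has measure zero.\smallskip

\emph{Step 3.1.} We show that $E$ is $k$-removable. By (\ref{parts}) and (\ref{filled}),
\[
W^{d,2}(\Omega;\Lambda^{k-1})=W^{d,2}(U;\Lambda^{k-1}).
\]
Applying this to the forms $f\,dx^{i_{1}}\wedge\cdots\wedge dx^{i_{k-1}}$ (to $f$ itself if $k=1$), we find $W^{1,2}(\Omega)=W^{1,2}(U)$. Now let $\omega\in W^{d,2}(\Omega;\Lambda^{k})$. The form $P\omega$ is an $L^{2}$ limit of forms that are exact in $U$, so it is closed in $U$. By (\ref{projection}), $\omega-P\omega\in X(\Omega)$, and by (ii) it belongs to $W^{1,2}(\Omega)=W^{1,2}(U)$. Hence $\omega\in W^{d,2}(U;\Lambda^{k})$.\smallskip

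\emph{Step 3.2.} It remains to prove that $U$ is $k$-convex. Suppose that Definition \ref{Def convex} fails for some $p\in\partial U$, $\rho$ and $W$. We may assume that $p=0$, $\nabla\rho(0)=e_{n}$ and $W=\operatorname{span}\{e_{1},\cdots,e_{k}\}$. The restriction $A$ of $\nabla^{2}\rho(0)$ to $W$ has trace $-2kc$ with $c>0$. So the quadratic form
\[
q(y)=-\tfrac{1}{2}\langle Ay;y\rangle-c|y|^{2}
\]
is harmonic. As in \cite[Section 3]{HL}, there is a solution $h$ of (\ref{minimal}) near $0$ with $h=q+O(|y|^{3})$. Indeed, if $k=1$ then $q=0$ and we take $h=0$. If $k\geq2$, we apply the Cauchy-Kovalevskaya theorem with the Cauchy data of $q$ on $\{x_{k}=0\}$, and (\ref{minimal}) gives $h_{x_{k}x_{k}}(0)=q_{x_{k}x_{k}}$. We extend $h$ smoothly to $\R^{k}$ by a cutoff.

On $\{\sigma=0\}$ we have
\[
\rho=h(y)+\tfrac{1}{2}\langle Ay;y\rangle+o(|y|^{2})=-c|y|^{2}+o(|y|^{2}).
\]
Moreover $\rho_{x_{n}}>0$ near $0$. Hence, for $\varrho$ small, $\Sigma\subset B_{R}$ and the set $Z$ of (\ref{can}) is contained in $\{\rho<0\}\subset U$.\smallskip

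\emph{Step 3.3.} Since $Z$ is compact, $O(Z)\subset U$ for all rotations $O$ close to the identity. We apply Lemma \ref{Disc} in the basis $Oe_{1},\cdots,Oe_{n}$ and obtain
\[
\beta_{O}\in C_{0}^{\infty}(\R^{n};\Lambda^{k})\cap W_{N}^{\delta,2}(\Omega;\Lambda^{k})\quad\text{with}\quad\beta_{O}(0)=Oe_{1}\wedge\cdots\wedge Oe_{k}.
\]
These values span $\Lambda^{k}$. Indeed, a linear functional that annihilates them annihilates $Oe_{1}\wedge\cdots\wedge Oe_{k}$ for all $O\in SO(n)$, by analyticity, and is therefore zero. So finitely many of the $\beta_{O}$ form a basis of $\Lambda^{k}$ at each point of a neighborhood $V$ of $0$. Every element of $C_{0}^{\infty}(V;\Lambda^{k})$ is a combination of them with coefficients in $C_{0}^{\infty}(V)$, and hence lies in $W_{N}^{\delta,2}(\Omega;\Lambda^{k})$. This gives $0\in V\subset U$, which contradicts $0\in\partial U$.\smallskip

\emph{Step 4.} In (iii) the set $E$ has measure zero, so $\Omega\subset U\subset\overline{\Omega}$. If $\Omega$ is the interior of its closure, then $U=\Omega$.
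\end{proof}

For vector fields the theorem takes the following form.

\begin{corollary}
Let $\Omega\subset\R^{n}$ be any connected open set. Then\smallskip

\emph{(i)} $\Ch_{N}(\Omega,1)=1$ if and only if $\Omega$ is a convex open set minus a $1$-removable set;\smallskip

\emph{(ii)} $\Ch_{T}(\Omega,1)=1$ if and only if $\Omega$ is an $(n-1)$-convex (that is, mean convex) open set minus a relatively closed set of zero capacity.
\end{corollary}

\begin{proof}
Statement (ii) follows from Theorem \ref{Main} and Remark \ref{Capacity}. For (i), a convex set is $1$-convex because it has supporting hyperplanes. Conversely, the set $U$ of Theorem \ref{Main} is connected, since $\Omega\subset U\subset\overline{\Omega}$. By Lemma \ref{Exhaustion}, any two of its points lie in a bounded connected smooth $1$-convex subset of $U$. Such a subset is convex (see \cite[Remark 5]{CDS}), hence so is $U$.
\end{proof}

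\section{The case of $C^{1,\alpha}$ and smooth sets}

We return to the constant $C_{N}$ defined on $W_{N}^{1,2}$.

\begin{theorem}
\label{Holder}Let $\Omega\subset\R^{n}$ be a bounded open $C^{1,\alpha}$ set with $1/2<\alpha\leq1$. Then $X(\Omega)=W_{N}^{1,2}(\Omega;\Lambda^{k})$, $C_{N}(\Omega,k)=\Ch_{N}(\Omega,k)<\infty$, and the following are equivalent.\smallskip

\emph{(i)} $C_{N}(\Omega,k)=1$.\smallskip

\emph{(ii)} $\|\nabla\omega\|^{2}\leq\|d\omega\|^{2}+\|\delta\omega\|^{2}$ for all $\omega\in W_{N}^{1,2}(\Omega;\Lambda^{k})$.\smallskip

\emph{(iii)} $\Omega$ is $k$-convex.\smallskip

\emph{(iv)} The supremum in (\ref{CN}) is not attained.\smallskip

\emph{(v)} $C_{N}(t\,\Omega,k)$ does not depend on $t>0$.
\end{theorem}

\begin{proof}
\emph{Step 1.} We prove that for every $\theta\in(0,1)$ there is $\lambda_{\theta}$ such that
\begin{equation}
(1-\theta)\|\nabla\omega\|^{2}\leq Q(\omega)+\lambda_{\theta}\|\omega\|^{2},\quad\forall\,\omega\in X(\Omega). \label{theta}
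\end{equation}
We use a regularized defining function (see \cite{Lieberman}, or Whitney's extension in \cite[Chapter VI]{Stein}). This is a function $\rho\in C^{1}(\overline{\Omega})\cap C^{\infty}(\Omega)$, negative in $\Omega$, with $\rho=0$ and $\nabla\rho\neq0$ on $\partial\Omega$, and with $|\nabla^{2}\rho|\leq C|\rho|^{\alpha-1}$.

Choose $s_{0}>0$ and a smooth vector field $Y$ on $\R^{n}$ such that $\langle Y;\nabla\rho\rangle\geq|\nabla\rho|/2>0$ on $\{\rho\geq-2s_{0}\}$. Let $N$ be $\nabla\rho/|\nabla\rho|$ times a smooth function of $\rho$ that equals $1$ for $\rho\geq-s_{0}$ and $0$ for $\rho\leq-2s_{0}$. Then $|\nabla N|\leq C|\rho|^{\alpha-1}$. For $0<s<s_{0}$ the set $\Omega_{s}=\{\rho<-s\}$ is smooth, with normal $\nu=N$.

Let $\omega\in X(\Omega_{s})=W_{N}^{1,2}(\Omega_{s};\Lambda^{k})$. In the rest of this step, norms are taken on $\Omega_{s}$ and constants do not depend on $s$. On $\partial\Omega_{s}$,
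\[
\II_{ij}=\sum_{l}N^{l}\left(\nu^{l}N_{x_{j}}^{i}-\nu^{j}N_{x_{l}}^{i}\right).
\]
Put $H^{ijl}=N^{l}\langle e_{i}\ip\omega;e_{j}\ip\omega\rangle$. We apply the divergence theorem to (\ref{Reilly}). The second derivatives of $N$ cancel, and we get
\[
|\B(\omega)|=\Big|\sum_{i,j,l}\int_{\Omega_{s}}\left(H_{x_{l}}^{ijl}N_{x_{j}}^{i}-H_{x_{j}}^{ijl}N_{x_{l}}^{i}\right)\Big|\leq C\int_{\Omega_{s}}\left(|\nabla N||\omega||\nabla\omega|+|\nabla N|^{2}|\omega|^{2}\right).
\]
For $s\leq t\leq2s_{0}$ we have
\[
\int_{\{\rho=-t\}}|\omega|^{2}\leq2\int_{\{\rho<-t\}}\operatorname{div}(|\omega|^{2}Y)\leq C\|\omega\|\,\|\omega\|_{W^{1,2}}.
\]
The coarea formula then gives
\[
\int_{\Omega_{s}}|\nabla N|^{2}|\omega|^{2}\leq C\,\|\omega\|\,\|\omega\|_{W^{1,2}}\int_{0}^{2s_{0}}t^{2\alpha-2}\,dt,
\]
and the last integral is finite because $\alpha>1/2$. Hence $|\B(\omega)|\leq C\|\omega\|^{1/2}\|\omega\|_{W^{1,2}}^{3/2}$. By Young's inequality, (\ref{theta}) holds on $\Omega_{s}$ with $\lambda_{\theta}$ independent of $s$. By Lemma \ref{Approximation} it holds on $\Omega$.\smallskip

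\emph{Step 2.} From (\ref{theta}) we get $X(\Omega)=W_{N}^{1,2}$ and $C_{N}=\Ch_{N}<\infty$. So (i), (ii) and (iii) are equivalent by Theorem \ref{Main}. Clearly (ii) implies (iv) and, by (\ref{scaling}), also (v). By (\ref{scaling}) and (\ref{theta}), $C_{N}(t\,\Omega,k)\rightarrow1$ as $t\rightarrow\infty$, so (v) implies (i).\smallskip

\emph{Step 3: (iv) $\Rightarrow$ (i).} We argue as in \cite{CDS}, with (\ref{theta}) in place of the boundary formula. Suppose that $C_{N}>1$. Let $\omega_{j}$ be a maximizing sequence with $\|\nabla\omega_{j}\|=1$, so that $Q(\omega_{j})+\|\omega_{j}\|^{2}\rightarrow1/C_{N}$. Up to a subsequence, $\omega_{j}\rightarrow\omega$ weakly in $W^{1,2}$ and strongly in $L^{2}$. If $\omega=0$, then (\ref{theta}) gives $1-\theta\leq1/C_{N}$ for every $\theta$, which is impossible. The quadratic form $C_{N}(Q+\|\cdot\|^{2})-\|\nabla\cdot\|^{2}$ is continuous and non-negative on $W_{N}^{1,2}$, hence weakly lower semicontinuous. It therefore vanishes at $\omega\neq0$, and the supremum is attained.
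\end{proof}

On a smooth set, the rate at which $C_{N}(t\,\Omega,k)$ tends to $1$ determines the defect of $k$-convexity.

\begin{theorem}
\label{Asymptotic}Let $\Omega\subset\R^{n}$ be bounded, open and smooth, and let
\[
\kappa=\max\Big\{0,\ -\min_{\partial\Omega}(\gamma_{1}+\cdots+\gamma_{k})\Big\}.
\]
Then
\[
\lim_{t\rightarrow\infty}t^{2}\left(C_{N}(t\,\Omega,k)-1\right)=\kappa^{2}.
\]
\end{theorem}

\begin{proof}
If $\kappa=0$ then $C_{N}(t\,\Omega,k)=1$, so we assume $\kappa>0$.\smallskip

\emph{Step 1 (upper bound).} As in \cite{Gerner}, we combine (\ref{Reilly}) with a trace inequality. Let $Y$ be a smooth extension of $\nu$ with $|Y|\leq1$, and $c=\max_{\overline{\Omega}}|\operatorname{div}Y|$. For $\omega\in W_{N}^{1,2}$ and $\theta>0$,
\[
-\B(\omega)\leq\kappa\int_{\partial\Omega}|\omega|^{2}\leq2\kappa\|\omega\|\|\nabla\omega\|+\kappa c\|\omega\|^{2}\leq\theta\|\nabla\omega\|^{2}+\Big(\frac{\kappa^{2}}{\theta}+\kappa c\Big)\|\omega\|^{2}.
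\]
For $t$ large we take $\theta=\kappa^{2}/(t^{2}-\kappa c)$. By (\ref{scaling}),
\[
C_{N}(t\,\Omega,k)\leq\frac{1}{1-\theta}=1+\frac{\kappa^{2}}{t^{2}-\kappa c-\kappa^{2}}\,.
\]

\emph{Step 2 (lower bound).} Let $x_{0}\in\partial\Omega$ be a point where $\gamma_{1}+\cdots+\gamma_{k}=-\kappa$, and let $\xi_{0}$ be the constant form $E_{1}(x_{0})\wedge\cdots\wedge E_{k}(x_{0})$. Let $\omega_{0}=\chi\,Y\ip(Y\wedge\xi_{0})\in W_{N}^{1,2}$, where $\chi$ is smooth, supported near $x_{0}$, and such that $\int_{\partial\Omega}|\omega_{0}|^{2}=1$. By (\ref{Reilly}), $b=-\B(\omega_{0})$ is as close to $\kappa$ as we wish if the support of $\chi$ is small.

Let $\omega_{m}=e^{-m\operatorname{dist}(\cdot,\partial\Omega)}\omega_{0}$. It has the same trace as $\omega_{0}$, so $\B(\omega_{m})=-b$. As $m\rightarrow\infty$,
\[
\|\omega_{m}\|^{2}=\frac{1+o(1)}{2m}\quad\text{and}\quad\|\nabla\omega_{m}\|^{2}=\frac{m}{2}\,(1+o(1)).
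\]
Taking $m=t^{2}/b$ in (\ref{scaling}), we find
\[
C_{N}(t\,\Omega,k)-1\geq\frac{b-t^{2}\|\omega_{m}\|^{2}}{\|\nabla\omega_{m}\|^{2}-b+t^{2}\|\omega_{m}\|^{2}}=\frac{b^{2}}{t^{2}}\,(1+o(1)).
\]
We conclude by letting $b\rightarrow\kappa$.
\end{proof}

\section{Some examples}

We first show that the exponent in Theorem \ref{Holder} is optimal. As in \cite{Filonov} and \cite{Costabel}, the boundary is built from lacunary series. Here we assign different frequencies to the different coordinates, in order to cover all degrees at once.

\begin{proposition}
\label{Half}For every $n\geq2$ there is a bounded open $C^{1,1/2}$ set $\Omega\subset\R^{n}$ which, for every $1\leq k\leq n-1$, satisfies (i), (ii), (iv) and (v) of Theorem \ref{Holder} and is not $k$-convex.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $b_{m}=2^{m^{2}}$ for $m\geq1$, and let $i(m)\in\{1,\cdots,n\}$ be congruent to $m$ modulo $n$. Set
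\[
\Phi(x)=|x|^{2}-1-\epsilon\sum_{m}b_{m}^{-3/2}\cos(b_{m}x_{i(m)})\quad\text{and}\quad\Omega=\{\Phi<0\}.
\]
We have
\[
\sum_{l<m}b_{l}^{1/2}=o(b_{m}^{1/2})\quad\text{and}\quad\sum_{l>m}b_{l}^{-1/2}=o(b_{m}^{-1/2}).
\]
Splitting the series at the frequency $1/|x-x'|$ shows that $\nabla\Phi$ is H\"{o}lder continuous of exponent $1/2$. So $\Omega$ is a bounded $C^{1,1/2}$ set for $\epsilon>0$ small. The same relations give, uniformly for $|x'-x|\leq2/b_{m}$ and with $i=i(m)$,
\begin{equation}
\nabla\Phi(x')-\nabla\Phi(x)=\epsilon\,b_{m}^{-1/2}\left[\left(\sin(b_{m}x_{i}')-\sin(b_{m}x_{i})\right)e_{i}+o(1)\right]. \label{lacunary}
\end{equation}

\emph{Step 2.} We prove that $W_{N}^{1,2}(\Omega;\Lambda^{k})=W_{0}^{1,2}(\Omega;\Lambda^{k})$. The trace of $\omega\in W_{N}^{1,2}$ is in $W^{1/2,2}(\partial\Omega)$ and satisfies $\nabla\Phi\ip\omega=0$. Hence
\[
\left(\nabla\Phi(x')-\nabla\Phi(x)\right)\ip\omega(x)=\nabla\Phi(x')\ip\left(\omega(x)-\omega(x')\right)
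\]
and, for almost every $x\in\partial\Omega$,
\begin{equation}
\int_{\partial\Omega}\frac{\left|\left(\nabla\Phi(x')-\nabla\Phi(x)\right)\ip\omega(x)\right|^{2}}{|x'-x|^{n}}\,dx'<\infty. \label{finite}
\end{equation}
Suppose that $e_{i}\ip\omega(x)\neq0$ at such a point. Then $e_{i}$ is not parallel to $\nu(x)$, so the coordinate $w_{i}$ is not constant on the tangent plane $\nu(x)^{\perp}$. Let $m\rightarrow\infty$ with $i(m)=i$, and put $x'=x+w/b_{m}$. By (\ref{lacunary}), the region $1<|w|<2$ contributes to (\ref{finite}) the amount
\[
\epsilon^{2}\,|e_{i}\ip\omega(x)|^{2}\int_{\{w\perp\nu(x),\ 1<|w|<2\}}\frac{|\sin(b_{m}x_{i}+w_{i})-\sin(b_{m}x_{i})|^{2}}{|w|^{n}}\,dw+o(1).
\]
The integral is a positive, continuous and periodic function of $b_{m}x_{i}$, so it is bounded away from $0$. The regions are disjoint for different $m$, which contradicts (\ref{finite}). Thus $e_{i}\ip\omega(x)=0$ for all $i$, that is $\omega(x)=0$.

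By (\ref{null}), $\B=0$ on $W_{N}^{1,2}$. This gives (i), (ii), (iv) and (v).\smallskip

\emph{Step 3.} If $\Omega$ were $k$-convex, Theorem \ref{Main} and Step 2 would give $X(\Omega)=W_{0}^{1,2}$. Take $\beta\in C_{0}^{\infty}(\Omega;\Lambda^{k})$ with $\int\beta\neq0$, and let $\omega=P\beta$. By (\ref{projection}), $\omega\in X(\Omega)$ and $d\omega=0$. Since constant forms are exact, $\int\omega=\int\beta\neq0$. But if $\omega\in W_{0}^{1,2}$, then for every $j$ and every constant $(k+1)$-form $\lambda$,
\[
0=\int_{\Omega}\langle d\omega;x_{j}\lambda\rangle=-\int_{\Omega}\langle\omega;e_{j}\ip\lambda\rangle.
\]
The forms $e_{j}\ip\lambda$ span $\Lambda^{k}$, so $\int\omega=0$, a contradiction.
\end{proof}

Our last examples concern the form of Theorem \ref{Main}.

\begin{proposition}
\label{Examples}Let $1\leq k\leq n-1$.\smallskip

\emph{(i)} The set $\Omega=B_{1}\setminus\{0\}$ is not $k$-convex, but $\Ch_{N}(\Omega,k)=1$.\smallskip

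\emph{(ii)} There is a bounded open set $\Omega$ such that $1<\Ch_{N}(\Omega,k)<\infty$, the supremum is not attained, and $\Ch_{N}(t\,\Omega,k)$ does not depend on $t>0$.
\end{proposition}

\begin{proof}
(i) Definition \ref{Def convex} fails at $0$ with $\rho=x_{n}-|x|^{2}$. A point has zero capacity, so Remark \ref{Capacity} and Theorem \ref{Main} apply.\smallskip

(ii) Let $D$ be a bounded smooth contractible open set that is not $k$-convex, such as a ball with a dent. It carries no non-zero harmonic field in $W_{N}^{1,2}(D;\Lambda^{k})$. By Gaffney inequality and compactness,
\[
C_{0}=\sup_{\omega\in X(D)\setminus\{0\}}\frac{\|\nabla\omega\|^{2}}{Q(\omega)}<\infty,
\]
and $C_{0}\geq C_{N}(D,k)>1$. Let $\Omega$ be a bounded union of disjoint translates of the sets $2^{-j}D$, $j\in\mathbb{N}$. The quotient defining $C_{0}$ is scale invariant. Summing over the components, we get $\|\nabla\omega\|^{2}\leq C_{0}\,Q(\omega)$ on $X(t\,\Omega)$. On the other hand, by (\ref{scaling}),
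\[
\Ch_{N}(t\,\Omega,k)\geq C_{N}(2^{-j}t\,D,k)\rightarrow C_{0}\quad\text{as }j\rightarrow\infty.
\]
Hence $\Ch_{N}(t\,\Omega,k)=C_{0}$ for all $t>0$, and the supremum is not attained.
\end{proof}

\end{document}
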